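\documentclass{amsart}
\usepackage{fullpage,mathpazo,amssymb}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\wc}{w_{\mathrm{c}}}

\begin{document}

\title{Beyond the Near Field: Global Convergence to the Rogue Wave of Infinite Order}
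\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilman, Ling, and Miller proved that the fundamental rogue wave of order $2n$ or $2n-1$ of the focusing nonlinear Schr\"odinger equation, rescaled near its peak, converges on compact sets to the rogue wave of infinite order. They conjectured that the convergence persists on certain growing sets. We prove that it is uniform on the entire plane, and that the largest error is asymptotic to an explicit constant times $n^{-2/3}$. The error is also small relative to the local amplitude when the rescaled variables satisfy $X=o(n^{4/3})$ and $T=o(n^2)$, and both exponents are optimal. After a change of coordinates and phase, determined by explicit ordinary differential equations, the rogue wave of infinite order gives an approximation with vanishing relative error throughout the region $|x|+|t|=o(n)$ between the near field and the far field. The proofs rest on a priori estimates for an isomonodromic Lax matrix.
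\end{abstract}

\maketitle

\section{Introduction}
The focusing nonlinear Schr\"odinger equation
\begin{equation}
\ii\psi_t+\tfrac12\psi_{xx}+(|\psi|^2-1)\psi=0,\quad (x,t)\in\mathbb{R}^2,
\end{equation}
has a sequence of rational solutions $\psi_k$ that tend to $1$ in all directions and reach the amplitude $2k+1$ at the origin. These are the \emph{fundamental rogue waves}. The solution $\psi_1$ is due to Peregrine \cite{Peregrine}, and the others come from iterated Darboux transformations \cite{GuoLL}; see \cite[Definition 1]{BLM} for a determinantal formula. Write $k=2n$ or $k=2n-1$, and set
\begin{equation}
\Psi_k(X,T):=(-1)^kn^{-1}\psi_k(n^{-1}X,n^{-2}T).
\end{equation}
The main theorem of Bilman, Ling, and Miller \cite[Theorem 1]{BLM} states that $\Psi_k=\Psi+O(n^{-1})$ uniformly on compact sets. The limit $\Psi$ is the \emph{rogue wave of infinite order}. It is a transcendental function related to the Painlev\'e-III hierarchy, and it had also appeared in work of Suleimanov \cite{Suleimanov}. On the basis of numerical measurements of relative errors along the two axes, it was conjectured in \cite[Conjecture 1]{BLM} that $\Psi_k-\Psi\to0$ uniformly on sets where $X=o(n^{5/4})$ and $T=o(n^{9/5})$.

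This \emph{near-field limit} has since been found for multiple-pole solitons \cite{BB}, for solutions of continuous order \cite{BMfar}, for Darboux iterates of general backgrounds \cite{BMbroad}, in a semiclassical focusing problem \cite{BJM}, and for random extremal multisolitons \cite{GMM}. These results are local in $(X,T)$. For multiple-pole solitons, Bilman, Laurens, and Miller \cite[Proposition 1.6]{BLaM} recently proved convergence in every $H^s(\mathbb{R})$ at each fixed $T$. The \emph{far field}, where $x$ and $t$ are proportional to the order, was analyzed in \cite{BBW,BMfar}. Bilman and Miller point out in \cite[Section 1.4]{BMfar} that the near-field and far-field regimes do not overlap, and that their proofs do not cover the intermediate region.

In this paper we determine the accuracy of the near-field limit on the whole plane, and we describe the intermediate region.

\subsection{Finite and infinite order in one family}
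For $0\le\eta\le\frac14$, put $\epsilon:=\sqrt\eta$ and
\begin{equation}
\theta(\Lambda):=\Lambda X+\Lambda^2T+m(\Lambda;\eta),\qquad
m(\Lambda;\eta):=\int_{-1}^1\frac{\dd u}{\Lambda-\ii\epsilon u}=2\sum_{j=0}^\infty\frac{(-\eta)^j}{(2j+1)\Lambda^{2j+1}},\quad|\Lambda|>\epsilon.
\end{equation}
Let $\sigma_3:=\mathrm{diag}(1,-1)$.
\begin{rhp}[Solutions of order $M=1/\epsilon$]
Given $(X,T)\in\mathbb{R}^2$, $\eta\in[0,\frac14]$, and $\bG\in SU(2)$, find a $2\times2$ matrix $\bP(\Lambda)$ such that:
\begin{itemize}
\item[]\textbf{Analyticity:} $\bP$ is analytic off the unit circle, with continuous boundary values $\bP_+$ from outside and $\bP_-$ from inside.
\item[]\textbf{Jump condition:} $\bP_+=\bP_-\ee^{-\ii\theta\sigma_3}\bG\ee^{\ii\theta\sigma_3}$ for $|\Lambda|=1$.
\item[]\textbf{Normalization:} $\bP(\Lambda)\to\mathbb{I}$ as $\Lambda\to\infty$.
\end{itemize}
\label{rhp}
\end{rhp}
For $\eta=M^{-2}$ this is Riemann-Hilbert Problem 2 of \cite{BMfar}, with $\lambda=M\Lambda$, $x=X/M$, and $t=T/M^2$. For $\eta=0$ it is Riemann-Hilbert Problem 1 of \cite{BMgen}. We take the following facts from the introductory sections of those papers. The problem has a unique solution, by Zhou's vanishing lemma \cite{Zhou}. It satisfies $\det\bP=1$ and $\bP(\Lambda^*)^\dagger=\bP(\Lambda)^{-1}$, and
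\begin{equation}
q(X,T;\eta):=2\ii\lim_{\Lambda\to\infty}\Lambda P_{12}(\Lambda)
\end{equation}
solves $\ii q_T+\frac12q_{XX}+|q|^2q=0$. The function $\Psi(X,T):=q(X,T;0)$ is the general rogue wave of infinite order. If $2M$ is an integer, then $Mq(Mx,M^2t;M^{-2})$ is a multiple-pole soliton of order $2M$. For
\[
\bG=\bG_0:=\frac1{\sqrt2}\begin{bmatrix}1&1\\-1&1\end{bmatrix},
\]
$\Psi$ is the function $\Psi^+$ of \cite{BLM}, and $\psi_k(x,t)=(-1)^k\ee^{-\ii t}Mq(Mx,M^2t;M^{-2})$ with $M=\frac12k+\frac14$. Equivalently,
\begin{equation}
\Psi_k(X,T)=\gamma\,\ee^{-\ii T/n^2}q(\gamma X,\gamma^2T;M^{-2}),\qquad\gamma:=\frac Mn=1+\frac{(-1)^k}{4n}.
\label{eq:Psik}
\end{equation}
The jump matrix is analytic in all parameters, including $\eta$ at $\eta=0$. By analytic Fredholm theory, so is $\bP$.

\subsection{Summary of results}
We measure the distance from the peak, and the local amplitude of $\Psi$, by
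\begin{equation}
R=R(X,T):=1+|X|^{1/2}+|T|^{1/3},\qquad\cA(X,T):=\max_{|X'-X|\le R}|\Psi(X',T)|.
\end{equation}
Our main result is Theorem~\ref{thm:main} in Section~\ref{sec:global}. It states that
\[
\lim_{k\to\infty}n^{2/3}\sup_{(X,T)\in\mathbb{R}^2}|\Psi_k(X,T)-\Psi(X,T)|=\left(\frac{16}{3}\right)^{1/3}\max_{u>0}\frac{|\sin u|}{u^{1/3}}.
\]
In particular, the conjecture of \cite{BLM} holds with no restriction on the sets. The same section contains a pointwise bound for the error relative to $\cA$ (Theorem~\ref{thm:pointwise}). The exact thresholds for relative accuracy are $X\asymp n^{4/3}$ and $T\asymp n^2$ (Corollary~\ref{cor:thresholds}), in place of the numerically suggested $n^{5/4}$ and $n^{9/5}$.

These results rest on two others, which hold uniformly in $\bG$ and for all real orders $M\ge2$. In Section~\ref{sec:exact} we prove the decay estimate $|q|\lesssim R^{-1}+M^{-1}$ on the whole plane (Theorem~\ref{thm:decay}). In Section~\ref{sec:mod} we show that the loss of relative accuracy beyond the thresholds is repaired by modulating the coordinates and the phase of $\Psi$ (Theorem~\ref{thm:mod}). In the original variables, the modulated approximation has relative error
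\[
O\bigl(M^{-2}+|x/M|+|t/M|^{2/3}\bigr)
\]
for $(x/M,t/M)$ in a fixed neighborhood of the origin. One formula thus covers the near field and the entire intermediate region, including the curves along which the asymptotic form of $\Psi$ changes.

Instead of steepest descent we use the differential equation in $\Lambda$ satisfied by the solution of Riemann-Hilbert Problem~\ref{rhp}. For $\eta=0$ this equation was derived in \cite[Section 3.2]{BLM}. Known asymptotic formul\ae\ for $\Psi$ are used only from Section~\ref{sec:critical} on, to prove optimality and to evaluate the constant. Before that point, all constants implied by $\lesssim$ and $O(\cdot)$ in estimates are absolute.

\section{Exact Properties and Uniform Decay}
\label{sec:exact}
\subsection{Lax systems}
A prime on a function denotes $\partial_\Lambda$. Put
\[
D:=\Lambda^2+\eta,\qquad\bS:=\bP\sigma_3\bP^{-1},\qquad\bW:=\bP\ee^{-\ii\theta\sigma_3},
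\]
and note that $m'=-2/D$. The jump of $\bW$ on the unit circle is constant. Hence the matrices
\begin{equation}
\begin{gathered}
\bA:=\bW_X\bW^{-1}=\bP_X\bP^{-1}-\ii\Lambda\bS,\qquad\bB:=\bW_T\bW^{-1}=\bP_T\bP^{-1}-\ii\Lambda^2\bS,\\
\bL:=\bW'\bW^{-1}=\bP'\bP^{-1}-\ii(X+2T\Lambda-2/D)\bS
\end{gathered}
\label{eq:ABL}
\end{equation}
have no jump there. The first two form the usual Lax pair,
\[
\bA=\begin{bmatrix}-\ii\Lambda&q\\-q^*&\ii\Lambda\end{bmatrix},\qquad
\bB=\Lambda\bA+\frac\ii2\begin{bmatrix}|q|^2&q_X\\q_X^*&-|q|^2\end{bmatrix}.
\]
Write $\bP=\mathbb{I}+\bP_1\Lambda^{-1}+\cdots$ near infinity, where $\bP_1\in\mathfrak{su}(2)$. Then \eqref{eq:ABL} gives
\[
\Lambda\bL=X\bA+2T\bB+\bigl(2\ii\sigma_3-(1+X\partial_X+2T\partial_T)\bP_1\bigr)\Lambda^{-1}+\cdots,\quad\Lambda\to\infty.
\]
The matrix $\bK:=D\bL$ is entire, so it is a polynomial:
\begin{equation}
\bK=D\cdot(\bL_1\Lambda+\bL_0)+\bL_{-1}\Lambda+\bL_{-2},\qquad\bL_1\Lambda^2+\bL_0\Lambda+\bL_{-1}=X\bA+2T\bB.
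\label{eq:K}
\end{equation}
Its coefficients lie in $\mathfrak{su}(2)$ and are given by
\begin{equation}
\bL_1=-2\ii T\sigma_3,\quad
\bL_0=\begin{bmatrix}-\ii X&2Tq\\-2Tq^*&\ii X\end{bmatrix},\quad
\bL_{-1}=\begin{bmatrix}\ii T|q|^2&J\\-J^*&-\ii T|q|^2\end{bmatrix},\quad
\bL_{-2}=\ii\begin{bmatrix}a&b\\b^*&-a\end{bmatrix},
\end{equation}
where $a$ is real and
\begin{equation}
J:=Xq+\ii Tq_X,\qquad2b:=q+Xq_X+2Tq_T.
\label{eq:Jb}
\end{equation}
Suppose that a dot denotes differentiation along a path in $(X,T,\eta)$, and that $\dot\bW=\bC\bW$. Cross-differentiation gives
\begin{equation}
\dot\bL=\bC'+[\bC,\bL].
\label{eq:zc}
\end{equation}
For example, when $\eta=0$ the choice $\bC=\bA$ yields
\begin{equation}
J_X=2b-2\ii T|\Psi|^2\Psi,\qquad b_X=-2a\Psi.
\label{eq:JbX}
\end{equation}

\subsection{The spectral curve}
For traceless matrices let $\langle\bY,\bZ\rangle:=-\frac12\mathrm{tr}(\bY\bZ)$, so that $\langle\bY,\bY\rangle=\det\bY$. On $\mathfrak{su}(2)$ this is a Euclidean inner product, whose norm we denote by $|\cdot|$.

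By \eqref{eq:ABL}, $\bK-2\ii\bS$ is divisible by $D$ in the unit disk. Since $\det\bS=-1$, the polynomial $\det\bK-4$ is divisible by $D$. Reducing \eqref{eq:K} modulo $D$ therefore gives
\begin{equation}
\langle\bL_{-1},\bL_{-2}\rangle=0,\qquad|\bL_{-2}|^2=4+\eta|\bL_{-1}|^2.
\label{eq:casimir}
\end{equation}
The expansion $\bL=\bL_1\Lambda+\bL_0+\bL_{-1}\Lambda^{-1}+\bL_{-2}\Lambda^{-2}-\eta\bL_{-1}\Lambda^{-3}+\cdots$ then shows that
\begin{equation}
p(\Lambda):=\det\bK=D^2(X+2T\Lambda)^2+D\cdot(c_3\Lambda+c_2)+4.
\label{eq:p}
\end{equation}
Here the real number $c_j$ is the coefficient of $\Lambda^{j-4}$ in $\det\bL$:
\begin{equation}
c_2=|\bL_{-1}|^2+2\langle\bL_0,\bL_{-2}\rangle+4\eta T^2|q|^2,\qquad c_3=T\mu,\qquad\mu:=-4a-2X|q|^2+4\,\mathrm{Re}(Jq^*).
\label{eq:c}
\end{equation}
These coefficients play the role of the isomonodromic Hamiltonians of \cite{JMU}. They vary slowly, because the commutator in \eqref{eq:zc} drops out of $(\det\bL)^{\textstyle\cdot}=2\langle\bL,\bC'\rangle$. Taking $\bC=\bA$ and $\bC=\bB$ gives
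\begin{equation}
\begin{aligned}
\partial_Xc_2&=-2a,&\qquad\partial_Tc_2&=2\,\mathrm{Re}(\ii bq^*)+4\eta T|q|^2,\\
\partial_Xc_3&=-2T|q|^2,&\partial_Tc_3&=-4a+2\,\mathrm{Re}(Jq^*).
\end{aligned}
\label{eq:dc}
\end{equation}

\subsection{Decay estimates}
The identities above lead to a closed system of inequalities.
\begin{theorem}[Decay uniformly in the order]
For all $(X,T)\in\mathbb{R}^2$, $\eta=\epsilon^2\in[0,\frac14]$, and $\bG\in SU(2)$,
\[
|q(X,T;\eta)|\lesssim R^{-1}+\epsilon\qquad\text{and}\qquad|\bL_{-1}|\lesssim R+\epsilon|X|+\eta|T|.
\]
\label{thm:decay}
\end{theorem}
\begin{proof}
Let $\ell$ be the maximum of $|\bL_{-1}|$ on the rectangle $|X'|\le|X|$, $|T'|\le|T|$. On this rectangle,
\[
|T'||q|^2\le\ell,\qquad|J|\le\ell,\qquad|\bL_0|\le|X|+2\sqrt{\ell|T|},\qquad|\bL_{-2}|\le2+\epsilon\ell,
\]
the last by \eqref{eq:casimir}. Since $c_2=0$ at the origin, integration of \eqref{eq:dc} gives
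\[
|c_2|\le2(2+\epsilon\ell)\bigl(|X|+2\sqrt{\ell|T|}\bigr)+4\eta\ell|T|
\]
on the rectangle. By \eqref{eq:c}, $|\bL_{-1}|^2\le c_2+2|\bL_0||\bL_{-2}|$. Therefore
\[
\ell^2\le8|X|+16\ell^{1/2}|T|^{1/2}+4\epsilon\ell|X|+8\epsilon\ell^{3/2}|T|^{1/2}+4\eta\ell|T|.
\]
One of the five terms is at least $\ell^2/5$, so $\ell\lesssim R+\epsilon|X|+\eta|T|$.

For $R\le3$, the bound on $q$ follows from continuity and compactness. Let $R\ge3$ and put $\rho:=R^{-1}+\epsilon$. Then $\max(|X|^{1/2},|T|^{1/3})\ge R/3$. Hence $R\lesssim|X|/R+|T|/R^2$, and so $\ell\lesssim\rho|X|+\rho^2|T|$. If $|X|\le\rho|T|$, then $|q|^2\le\ell/|T|\lesssim\rho^2$.

If instead $|X|>\rho|T|$, then $\ell\lesssim\rho|X|$ and $|X|\gtrsim R^2$. Let $Q:=\max_{|T'|\le|T|}|q(X,T';\eta)|$. Because $c_3=T\mu$, the value $\mu(X,T')$ is the mean of $\partial_Tc_3(X,\cdot)$ between $0$ and $T'$. So \eqref{eq:dc} gives $|\mu|\le4(2+\epsilon\ell)+2\ell Q$. Solving the definition of $\mu$ for $X|q|^2$, we obtain
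\[
2|X|Q^2\le8(2+\epsilon\ell)+6\ell Q.
\]
Thus $Q^2\lesssim\rho^2+\rho Q$, which gives $Q\lesssim\rho$.
\end{proof}
Combining the theorem with \eqref{eq:casimir}, \eqref{eq:c}, and \eqref{eq:dc}, we find that whenever $\epsilon R\le1$,
\begin{equation}
|q|\lesssim R^{-1},\qquad|\bL_j|\lesssim R^{j+2},\qquad|c_j|+R^2|\partial_Xc_j|+R^3|\partial_Tc_j|\lesssim R^j.
\label{eq:apriori}
\end{equation}
To estimate relative errors, we collect the off-diagonal data of $\bL$ in the vector
\begin{equation}
\bv:=(q,\;b/R,\;J/R^2)\in\mathbb{C}^3.
\label{eq:v}
\end{equation}
\begin{lemma}
For $\eta=0$ we have $|\bv|\lesssim\cA(X,T)\lesssim R^{-1}$.
\label{lem:amp}
\end{lemma}
\begin{proof}
For $|u|\le R$ we have $R/4\le R(X+u,T)\le2R$, so $\cA\lesssim R^{-1}$ by Theorem~\ref{thm:decay}. On the same interval $|a|\le2$ and $|T||\Psi|^2\lesssim R$. Hence \eqref{eq:JbX} gives
\[
J(X+u)=J(X)+2b(X)u+O(R^2\cA).
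\]
By \eqref{eq:Jb}, the integrals of the left side over $[0,R]$ and $[-R,0]$ are both $O(R^3\cA)$. Thus $RJ(X)\pm R^2b(X)=O(R^3\cA)$ for both signs.
\end{proof}

\section{Modulated Near-Field Asymptotics}
\label{sec:mod}
Fix a point $(X_0,T_0)$. In this section $R$ denotes the constant $R(X_0,T_0)$, also in \eqref{eq:v}. On the box
\[
\Omega:=\{(X,T):|X-X_0|\le R^2/16,\ |T-T_0|\le R^3/64\}
\]
we have $|R(X,T)-R|\le R/2$. So \eqref{eq:apriori} holds on $\Omega$ when $\epsilon R\le\frac12$. In particular $|\bv|\lesssim R^{-1}$, and $|c_j|\le C_0R^j$ for an absolute constant $C_0$.

Choose an absolute constant $r\in(0,\frac12)$ such that every polynomial of the form \eqref{eq:p} with
\begin{equation}
|X|\le2R^2,\qquad|T|\le2R^3,\qquad|c_j|\le(C_0+1)R^j,\qquad\epsilon R\le r
\label{eq:domain}
\end{equation}
satisfies $|p(\Lambda)-4|\le1$ for $|\Lambda|\le r/R$. On this disk we use the principal square root of $p$. From now on
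\[
\epsilon R\le\delta\le r/2,
\]
where $\delta$ is a small absolute constant. The implied constants do not depend on $\delta$. By \eqref{eq:K}, at points of $\Omega$ we have
\begin{equation}
\bK=O(1)\quad\text{and}\quad K_{12},K_{21}=O(R|\bv|),\qquad|\Lambda|\le1/R.
\label{eq:Kbound}
\end{equation}

\subsection{Variation of the order}
Let $\Sigma:=[-\ii\epsilon,\ii\epsilon]$. For $g$ analytic near $\Sigma$, define
\begin{equation}
\cI[g]:=\frac1{2\pi\ii}\oint m_\eta(z;\eta)g(z)\,\dd z=-\frac14\int_{-1}^1(1-u^2)g''(\ii\epsilon u)\,\dd u,
\label{eq:I}
\end{equation}
where the contour encircles $\Sigma$ counterclockwise. The second form follows by differentiating $\int_{-1}^1g(\ii\epsilon u)\,\dd u$ in $\eta$ and integrating by parts.

The matrix $\bE:=\bW_\eta\bW^{-1}=\bP_\eta\bP^{-1}-\ii m_\eta\bS$ is analytic for $|\Lambda|>\epsilon$, and its expansion at infinity begins with $\partial_\eta\bP_1\Lambda^{-1}$. Since $\bP_\eta\bP^{-1}$ is analytic in the unit disk, Cauchy's formula gives
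\begin{equation}
\bE(\Lambda)=-\ii\,\cI\left[\frac{\bS(z)}{\Lambda-z}\right],\qquad q_\eta=2\,\cI[S_{12}].
\label{eq:E}
\end{equation}
So we need to know $\bS$ and its first two derivatives only on $\Sigma$. There it is close to an algebraic function of $\bK$.
\begin{lemma}
Let $\bN:=-\ii\bK/\sqrt p$. If $\delta$ is small enough, then at points of $\Omega$,
\[
\partial_\Lambda^j(\bS-\bN)=O(R^j|\bv|),\qquad\Lambda\in\Sigma,\quad j=0,1,2.
\]
\label{lem:adiabatic}
\end{lemma}
\begin{proof}
Put $\zeta:=R\Lambda$ and $d:=\zeta^2+\eta R^2$. Since $\bS=\bW\sigma_3\bW^{-1}$, we have $D\bS'=[\bK,\bS]$, that is,
\[
R^{-1}d\,\bS_\zeta=\ii\sqrt p\,[\bN,\bS].
\]
We diagonalize $\bN$ by Kato's parallel transport \cite{Kato}. We have $\bN^2=\mathbb{I}$, and $\bN(0)$ is Hermitian and traceless. Choose a unitary $\bF(0)$ with $\bN(0)=\bF(0)\sigma_3\bF(0)^{-1}$, and solve
\[
\bF_\zeta=\tfrac14[\bN_\zeta,\bN]\bF,\qquad|\zeta|\le r.
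\]
Because $\bN_\zeta$ anticommutes with $\bN$, it follows that $\bN=\bF\sigma_3\bF^{-1}$. Diagonal matrices commute, so \eqref{eq:Kbound} gives $[\bN_\zeta,\bN]=-[\bK_\zeta,\bK]/p=O(R|\bv|)$. Therefore $\bF^{\pm1}=O(1)$ and $\boldsymbol\Gamma:=\bF^{-1}\bF_\zeta=O(R|\bv|)$. By Cauchy's estimates, the same bounds hold for their first two $\zeta$-derivatives when $|\zeta|\le r/2$.

The matrix $\bY:=\bF^{-1}(\bS-\bN)\bF$ satisfies
\begin{equation}
R^{-1}d\,\bigl(\bY_\zeta+[\boldsymbol\Gamma,\sigma_3+\bY]\bigr)=\ii\sqrt p\,[\sigma_3,\bY].
\label{eq:Y}
\end{equation}
It vanishes at the zeros of $d$, where $\bK=2\ii\bS$ and $p=4$. Let $\Delta_j$ be the maximum of $\|\partial_\zeta^j\bY\|$ on the segment $\zeta=\ii u$, $|u|\le\epsilon R$. We claim that
\begin{equation}
\Delta_j\lesssim|\bv|+\delta\Delta_j+\sum_{l<j}\Delta_l,\qquad j=0,1,2.
\label{eq:Delta}
\end{equation}
By \eqref{eq:Y}, the matrices $\bY_\zeta$ and $-[\boldsymbol\Gamma,\bY]$ have the same diagonal. This proves the claim for the diagonal entries; for $j=0$ we integrate from an endpoint of the segment.

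Now let $Y$ be an off-diagonal entry of $\partial_\zeta^j\bY$. Differentiate \eqref{eq:Y} $j$ times and use $\partial_\zeta=-\ii\partial_u$. On the segment this gives
\[
R^{-1}d\,\partial_uY\pm2\sqrt p\,Y=g,
\]
where $g$ is bounded by a constant times the right side of \eqref{eq:Delta}, since $d$ and $d_\zeta$ are $O(\delta)$ there. The function $d$ is real on the segment and vanishes at its endpoints. So at a point where $|Y|$ is largest we have $d\,\partial_u|Y|^2=0$. Multiplying by $Y^*$ and taking real parts gives $2\,\mathrm{Re}(\sqrt p)|Y|\le|g|$ at that point. This proves \eqref{eq:Delta}, also when $\epsilon=0$.

For small $\delta$, induction on $j$ now gives $\Delta_j\lesssim|\bv|$, and the lemma follows.
\end{proof}

\subsection{Modulation equations}
If $\bS$ is replaced by $\bN$ in \eqref{eq:E}, a change of order becomes, to leading order, a translation in $(X,T)$ combined with a phase rotation. We now write down this motion.

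Let $\hat p$ be the polynomial \eqref{eq:p} with $c_2,c_3$ replaced by independent real variables $\hat c_2,\hat c_3$. Put
\begin{equation}
I_j:=\cI\bigl[z^j\hat p(z)^{-1/2}\bigr]\in\mathbb{R},\qquad f(\Lambda):=\cI\left[\frac{\hat p(z)^{-1/2}}{\Lambda-z}\right]=\sum_{j=0}^\infty I_j\Lambda^{-j-1}.
\end{equation}
Let a dot denote $\dd/\dd\eta$, and let $[\Lambda^l]$ extract a Laurent coefficient in $|\Lambda|>\epsilon$. The \emph{modulation equations} for $(X,T,\hat c_2,\hat c_3,\phi)$ are
\begin{equation}
\begin{gathered}
\dot X=-XI_0-2TI_1,\qquad\dot T=-2TI_0,\qquad\dot\phi=-2XI_1-4T(I_2+\eta I_0),\\
\dot{\hat c}_j=-[\Lambda^{j-4}]\,\frac{2f'\hat p+f\hat p'}{D},\quad j=2,3.
\end{gathered}
\label{eq:mod}
\end{equation}
Deformations of a spectral curve of this kind are familiar from Whitham theory \cite{FFM} and from the period-preserving flows of \cite{GS}, although we use no results from these theories. Given $(\tilde X,\tilde T)\in\Omega$, we impose at $\eta=0$ the initial conditions
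\begin{equation}
X=\tilde X,\qquad T=\tilde T,\qquad\hat c_j=c_j(\tilde X,\tilde T;0),\qquad\phi=0.
\label{eq:init}
\end{equation}
This initial-value problem involves only the solution of infinite order.

The system \eqref{eq:mod} keeps its form in the scaled variables $X/R^2$, $T/R^3$, $\hat c_j/R^j$, $\phi/R$, with independent variable $\eta R^2$. In these variables its right side and the first derivatives thereof are bounded by absolute constants on the part of \eqref{eq:domain} where $\epsilon R\le r/2$. By \eqref{eq:apriori}, the scaled initial data have bounded first derivatives on the scaled box $\Omega$.

Hence, for small $\delta$, the solution exists for $\eta R^2\le\delta^2$, and the scaled map $(\tilde X,\tilde T)\mapsto(X(\eta),T(\eta))$ differs from the identity by $O(\eta R^2)$ in $C^1$. Suppose that $R\le\delta M$. By the contraction mapping principle, there is exactly one $(\tilde X,\tilde T)\in\Omega$ whose trajectory reaches $(X_0,T_0)$ at $\eta=M^{-2}$, and this trajectory stays in $\Omega$. We call $(\tilde X,\tilde T)$ the \emph{modulated coordinates} of $(X_0,T_0)$, and we call $\tilde\phi:=\phi(M^{-2})$ the \emph{modulated phase}.

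At $\eta=0$ we have $\cI[g]=-\frac13g''(0)$ and $\hat p^{-1/2}=\frac12-\frac1{16}\hat c_2z^2+\cdots$. Thus $I_0=\hat c_2/24$, $I_1=0$, and $I_2=-\frac13$. Taylor's formula in the scaled variables shows that the modulation is a dilation to first order. With $\beta:=1+c_2(X_0,T_0;0)/(24M^2)$,
\begin{equation}
\tilde X=\beta X_0+O\left(\frac{R^6}{M^4}\right),\qquad\tilde T=\beta^2T_0+O\left(\frac{R^7}{M^4}\right),\qquad\tilde\phi=\frac{4T_0}{3M^2}+O\left(\frac{R^5}{M^4}\right).
\label{eq:first}
\end{equation}

\subsection{Error analysis}
We evaluate $q$, $\bL$, $c_j$, and $p$ at the point $(X(\eta),T(\eta);\eta)$ of the trajectory just constructed. Put
\[
\bZ:=\bS+\ii\bK\hat p^{-1/2},\qquad\bE^\circ(\Lambda):=-\ii\,\cI\left[\frac{\bZ(z)}{\Lambda-z}\right].
\]
From \eqref{eq:K},
\[
\frac{\bK(\Lambda)-\bK(z)}{\Lambda-z}=X\bA+2T\bB+z(2T\bA-\ii X\sigma_3)-2\ii T(z^2+\eta)\sigma_3,
\]
with $\bA$ and $\bB$ evaluated at $\Lambda$. Substituting this into \eqref{eq:E} and using \eqref{eq:mod} gives
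\[
\dot\bW\bW^{-1}=\bE+\dot X\bA+\dot T\bB=-f\bK+\tfrac\ii2\dot\phi\,\sigma_3+\bE^\circ.
\]
The large term $f\bK$ commutes with $\bL$. So \eqref{eq:zc} becomes
\begin{equation}
\dot\bL-\tfrac\ii2\dot\phi\,[\sigma_3,\bL]=-(f\bK)'+(\bE^\circ)'+[\bE^\circ,\bL].
\label{eq:Ldot}
\end{equation}
Similarly, substituting $K_{12}(z)=2Tq\cdot(z^2+\eta)+Jz+\ii b$ into $q_\eta=2\,\cI[S_{12}]$ and using \eqref{eq:Jb} gives
\begin{equation}
\dot q-\ii\dot\phi\,q=I_0q+2\,\cI[Z_{12}].
\label{eq:qdot}
\end{equation}

We first show that $\hat p$ stays close to $p$. Suppose that on an interval $[0,\eta_1]\subset[0,M^{-2}]$ we have
\begin{equation}
|c_j-\hat c_j|\le R^{j-1},\qquad j=2,3.
\label{eq:boot}
\end{equation}
Then $p-\hat p=O(R^{-1})$ for $|\Lambda|\le1/R$. Lemma~\ref{lem:adiabatic} and \eqref{eq:Kbound} give
\[
\partial_\Lambda^j\bZ=O(R^{j-1}),\qquad\partial_\Lambda^jZ_{12}=O(R^j|\bv|),\qquad\Lambda\in\Sigma,\quad j\le2.
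\]
Using the second form of \eqref{eq:I}, we find on the circle $|\Lambda|=r/R$ that
\begin{equation}
\bL=O(R^2),\quad L_{12}=O(R^3|\bv|),\quad f=O(R^3),\quad\bE^\circ=O(R^2),\quad E^\circ_{12}=O(R^3|\bv|).
\label{eq:circle}
\end{equation}
A derivative in $\Lambda$ multiplies each bound by $R$. Pairing \eqref{eq:Ldot} with $2\bL$ gives, on this circle,
\[
(\det\bL)^{\textstyle\cdot}=-\frac{2f'p+fp'}{D}+O(R^5)=-\frac{2f'\hat p+f\hat p'}{D}+O(R^5).
\]
Extracting the coefficient of $\Lambda^{j-4}$ and comparing with \eqref{eq:mod} yields $\dot c_j-\dot{\hat c}_j=O(R^{j+1})$. Since $c_j=\hat c_j$ at $\eta=0$, we get $|c_j-\hat c_j|\lesssim\delta^2R^{j-1}$ on $[0,\eta_1]$. For small $\delta$ this is strictly better than \eqref{eq:boot}. By continuity, \eqref{eq:boot} holds on all of $[0,M^{-2}]$.

By \eqref{eq:Kbound} and \eqref{eq:circle}, the $(1,2)$ entry of \eqref{eq:Ldot} now reads $\dot L_{12}-\ii\dot\phi L_{12}=O(R^5|\bv|)$ on the circle. The coefficients of $\Lambda^{-1}$ and $\Lambda^{-2}$ give
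\[
\dot J-\ii\dot\phi J=O(R^4|\bv|),\qquad\dot b-\ii\dot\phi\,b=O(R^3|\bv|).
\]
The right side of \eqref{eq:qdot} is $O(R^2|\bv|)$. Hence $|\dot\bv-\ii\dot\phi\,\bv|\lesssim R^2|\bv|$, and Gr\"onwall's inequality gives
\[
|\ee^{-\ii\phi(\eta)}\bv(\eta)-\bv(0)|\lesssim\eta R^2|\bv(0)|.
\]
Lemma~\ref{lem:amp} bounds $|\bv(0)|$ by a constant times $\cA(\tilde X,\tilde T)$. We have obtained the following.
\begin{theorem}[Uniform approximation between the near and far fields]
There are absolute constants $\delta,C>0$ with the following property. Let $\bG\in SU(2)$, and suppose that $R=R(X_0,T_0)\le\delta M$. Then the modulated coordinates and phase are well defined by \eqref{eq:mod}--\eqref{eq:init}, they satisfy \eqref{eq:first}, and
\[
\bigl|q(X_0,T_0;M^{-2})-\ee^{\ii\tilde\phi}\Psi(\tilde X,\tilde T)\bigr|\le C\,\frac{R^2}{M^2}\,\cA(\tilde X,\tilde T).
\]
In particular, for $\bG=\bG_0$, $M=\frac12k+\frac14$, and $(X_0,T_0)=(Mx,M^2t)$,
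\[
\psi_k(x,t)=(-1)^kM\ee^{\ii(\tilde\phi-t)}\Bigl[\Psi(\tilde X,\tilde T)+O\bigl(M^{-2}+|x/M|+|t/M|^{2/3}\bigr)\cA(\tilde X,\tilde T)\Bigr].
\]
\label{thm:mod}
\end{theorem}

\section{The Near-Field Limit on the Whole Plane}
\label{sec:global}
\subsection{Pointwise error bounds}
We return to the unmodulated coordinates.
\begin{theorem}[Pointwise accuracy of the near-field limit]
For all sufficiently large $k$,
\begin{equation}
|\Psi_k(X,T)-\Psi(X,T)|\lesssim\left(\frac Rn+\frac{R^3}{n^2}\right)\cA(X,T)\qquad\text{if }R\le n^{2/3},
\label{eq:relative}
\end{equation}
and on the whole plane
\begin{equation}
|\Psi_k(X,T)-\Psi(X,T)|\lesssim\frac1n+\min\left(\frac{R^2}{n^2},\frac1R\right).
\label{eq:absolute}
\end{equation}
Moreover, $\sup_{\mathbb{R}^2}|q(\cdot,\cdot;M^{-2})-q(\cdot,\cdot;0)|\lesssim M^{-2/3}$ for all $M\ge2$ and all $\bG\in SU(2)$.
\label{thm:pointwise}
\end{theorem}
\begin{proof}
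Use the setting of Section~\ref{sec:mod} with $(X_0,T_0)=(X,T)$. On the circle $|\Lambda|=r/R$, Lemma~\ref{lem:adiabatic}, \eqref{eq:Kbound}, and \eqref{eq:E} give $\bE=O(R^3)$ and $E_{12}=O(R^4|\bv|)$. They also give $q_\eta=O(R^3|\bv|)$. By \eqref{eq:zc} and the first two bounds in \eqref{eq:circle}, $\partial_\eta L_{12}=O(R^6|\bv|)$.

For the generator of dilations $\mathcal{D}:=X\partial_X+2T\partial_T$, the matrix in \eqref{eq:zc} is $\bC=X\bA+2T\bB$. On the circle $\bC=O(R)$ and $C_{12}=O(R^2|\bv|)$, so $\mathcal{D}L_{12}=O(R^4|\bv|)$. Also $\mathcal{D}q=2b-q$. Extracting Laurent coefficients as before, we conclude that on $\Omega$, for $\epsilon R\le\delta$,
\begin{equation}
|\partial_\eta\bv|\lesssim R^3|\bv|,\qquad|\mathcal{D}\bv|\lesssim R|\bv|.
\label{eq:rates}
\end{equation}

Let $R\le n^{2/3}$ with $n$ large. Move from $(X,T;0)$ to $(\gamma X,\gamma^2T;0)$ by dilation, and then increase $\eta$ to $M^{-2}$. By \eqref{eq:rates} and Gr\"onwall's inequality, $\bv$ changes by $O(R/n+R^3/n^2)|\bv(X,T;0)|$. The prefactor in \eqref{eq:Psik} is $1+O(1/n+R^3/n^2)$. Lemma~\ref{lem:amp} now gives \eqref{eq:relative}, and also \eqref{eq:absolute} in this range. For $R\ge n^{2/3}$, \eqref{eq:absolute} follows by applying Theorem~\ref{thm:decay} to each term.

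For the last claim, let $M$ be large. If $R\le M^{2/3}$, integrate $|q_\eta|\lesssim R^3|\bv|\lesssim R^2$. If $R\ge M^{2/3}$, or if $M$ is bounded, use Theorem~\ref{thm:decay}.
\end{proof}

\subsection{The critical scale}
\label{sec:critical}
The bound \eqref{eq:absolute} is largest when $R\asymp n^{2/3}$, and we now compute the error at this scale. From here on $\bG=\bG_0$. Both $\Psi$ and $\Psi_k$ are even in $X$ and are conjugated by $T\mapsto-T$; see \cite[Section 3.1]{BLM} and \cite[Section 1.3]{BMfar}. Put
\[
w:=XT^{-2/3},\qquad\wc:=54^{1/3},\qquad H(w):=\tfrac13\sqrt{\wc^2-w^2}=\sqrt{2^{2/3}-\tfrac19w^2}.
\]
We use three results of \cite[Theorem 4, Corollary 5, Theorem 5]{BLM}.
\begin{itemize}
\item[(A)] As $X\to+\infty$, $\Psi=O(X^{-3/4})$ uniformly for $|T|X^{-3/2}$ in compact subsets of $[0,54^{-1/2})$.
\item[(B)] As $X\to+\infty$, $\Psi(X,0)=C_1X^{-3/4}\cos\Theta_0(X)+O(X^{-1})$. Here $C_1>0$ and $\Theta_0(X)=4\sqrt{2X}-\frac{\ln2}{4\pi}\ln X+\text{const}$.
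\item[(C)] As $T\to+\infty$, uniformly for $w$ in compact subsets of $(-\wc,\wc)$,
\[
\Psi=T^{-1/3}H(w)\ee^{\ii(\Theta(X,T)+\nu(w))}+O(T^{-1/2}),\qquad\Theta(X,T):=(108T)^{1/3}+\frac{X^2}{3T},
\]
where $\nu$ is real and continuous.\footnote{In \cite{BLM} the phase $\Theta$ is written as $-T^{1/3}\kappa(w)$, where $\kappa=g_++g_-+2(wz+z^2+2/z)$ on the branch cut of $\varrho(z)=(z^2+\frac23wz+2^{2/3})^{1/2}$, and $\varrho(0)=2^{1/3}$. Since $g/\varrho=O(z^{-2})$, integration around the cut gives $\frac12\kappa=\frac1{2\pi\ii}\oint(wz+z^2+2/z)\varrho^{-1}\dd z$. By residues at $\infty$ and $0$ this equals $-\frac16w^2-2^{-1/3}-2^{2/3}$. So $\kappa=-108^{1/3}-\frac13w^2$.}
\end{itemize}
From these we derive the behavior of $c_2$, which controls the dilation $\beta$. We also treat the direction $w=\wc$, which (A) and (C) omit.
\begin{lemma}
Let $\eta=0$.
\begin{itemize}
\item[(i)] If $T\to+\infty$ and $w\to y\wc$ with $0\le y<1$, then $T^{-2/3}c_2\to-3\cdot2^{4/3}(1+y^2)$.
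\item[(ii)] If $T\to+\infty$ and $w\to\wc$, then $T^{1/3}\Psi\to0$.
\item[(iii)] If $T=0$ and $X\to+\infty$, then $c_2/X\to-4$.
\end{itemize}
\label{lem:curve}
\end{lemma}
\begin{proof}
(i) Here $R\asymp T^{1/3}$. By \eqref{eq:apriori}, \eqref{eq:JbX}, and $\ii T\Psi_X=J-X\Psi$, we find successively that $\partial_X^j\Psi=O(R^{-1-j})$ for $j\le3$. So the functions
\[
u\mapsto T^{1/3}\ee^{-\ii(\Theta(X,T)+\nu(w))}\Psi(X+T^{1/3}u,T)
\]
are bounded in $C^3[-1,1]$. By (C) they differ from $H\ee^{2\ii wu/3}$ by $o(1)$ uniformly, and hence also in $C^2$. Now \eqref{eq:Jb}, \eqref{eq:JbX}, and the first identity in \eqref{eq:casimir} give in turn
\[
J=\bigl(\tfrac13w+o(1)\bigr)T^{2/3}\Psi,\qquad\ii b=-\bigl(2^{2/3}+o(1)\bigr)T^{1/3}\Psi,\qquad a=\tfrac13\,2^{2/3}w+o(1).
\]
Put $\Lambda=T^{-1/3}z$ and $\pi_w(z):=z^2+\frac16wz-2^{-1/3}$. Substitution into \eqref{eq:K} gives
\[
K_{12}=2T^{1/3}\Psi\,\pi_w(z)+o(1),\qquad K_{11}=-2\ii\bigl(z+\tfrac13w\bigr)\pi_w(z)+o(1).
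\]
For real $z$ we have $p=|K_{11}|^2+|K_{12}|^2$. Therefore, coefficientwise,
\begin{equation}
p=z^4(w+2z)^2+T^{-1}c_3z^3+T^{-2/3}c_2z^2+4=4\pi_w(z)^2\bigl(z^2+\tfrac23wz+2^{2/3}\bigr)+o(1).
\label{eq:plimit}
\end{equation}
The coefficient of $z^2$ on the right is $-3\cdot2^{4/3}-\frac13\,2^{2/3}w^2$, which proves (i).

(ii) By \eqref{eq:apriori}, the functions $T^{-j/3}c_j$ are Lipschitz in $w\in[0,2\wc]$, uniformly for $T\ge1$. So \eqref{eq:plimit} remains true when $w\to\wc$. The limit is the square of the cubic $2\pi_{\wc}(z)(z+\frac13\wc)$, all of whose roots are real. The polynomials $K_{12}$ have degree at most two in $z$ and bounded coefficients, and $|K_{12}|^2\le p$ for real $z$. Every limit point of them therefore has three zeros counted with multiplicity, and so vanishes identically. The coefficient of $z^2$ in $K_{12}$ is $2T^{1/3}\Psi$, which proves (ii).

(iii) By (B) and Lemma~\ref{lem:amp}, $b=O(X^{-1/4})$. Thus $|a|\to2$ by \eqref{eq:casimir}. By \eqref{eq:JbX}, the real function $J=X\Psi$ satisfies $J_{XX}=-4aJ/X$. It changes sign infinitely often by (B), which excludes $a\to-2$. Hence $c_2=J^2-2Xa=-4X+o(X)$.
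\end{proof}

\begin{proposition}
Let $k\to\infty$, and let $X,T\ge0$ depend on $k$ in such a way that $R\asymp n^{2/3}$.
\begin{itemize}
\item[(i)] If $T/n^2\to t>0$ and $w\to y\wc$ with $0\le y<1$, then $\Psi_k/\Psi\to\exp\bigl(-\ii(\frac23+y^2)t\bigr)$.
\item[(ii)] If $w$ has a limit in $[\wc,+\infty]$, then $\Psi$ and $\Psi_k$ are both $o(n^{-2/3})$.
\item[(iii)] If $T=0$ and $Xn^{-4/3}\to\xi$, then $\Psi_k=C_1X^{-3/4}\bigl[\cos\bigl(\Theta_0(X)-\frac{\sqrt2}{3}\xi^{3/2}\bigr)+o(1)\bigr]$.
\end{itemize}
\label{prop:critical}
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:mod} at $(X_0,T_0)=(\gamma X,\gamma^2T)$. By \eqref{eq:Psik}, \eqref{eq:apriori}, and \eqref{eq:first},
\begin{equation}
\Psi_k(X,T)=\ee^{\ii T/(3n^2)}\Psi(\tilde X,\tilde T)+o\bigl(\cA(\tilde X,\tilde T)\bigr),
\label{eq:window}
\end{equation}
where $\cA(\tilde X,\tilde T)=O(n^{-2/3})$ and
\[
\tilde X=\beta\gamma X+O(1),\qquad\tilde T=(\beta\gamma)^2T+O(R),\qquad\beta\gamma=1+\frac{c_2(X,T;0)}{24n^2}+O(n^{-1}).
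\]
In particular, $\tilde X|\tilde T|^{-2/3}$ has the same limit as $w$. Part (ii) follows by applying (A) or Lemma~\ref{lem:curve}(ii) at both points.

In case (i), $\Theta_X=O(R^{-1})$ and $\Theta_T=O(R^{-2})$, while $X^2/T$ is invariant under dilations. Lemma~\ref{lem:curve}(i) therefore gives
\[
\Theta(\tilde X,\tilde T)-\Theta(X,T)=\frac23(108T)^{1/3}\frac{c_2}{24n^2}+o(1)\to-(1+y^2)t.
\]
Using (C) at both points and adding the phase $t/3$ from \eqref{eq:window} proves (i).

In case (iii), $\tilde T=0$ because $\dot T=-2TI_0$. Also $\cA(\tilde X,0)=O(X^{-3/4})$ by (B). Lemma~\ref{lem:curve}(iii) gives
\[
\Theta_0(\tilde X)-\Theta_0(X)=2\sqrt{2X}\,\frac{c_2}{24n^2}+o(1)\to-\frac{\sqrt2}3\xi^{3/2},
\]
and (B) completes the proof.
\end{proof}

The weights in the next statement are those used in the numerical study of \cite{BLM}.
\begin{corollary}[Exact thresholds for relative accuracy]
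Let $X_k,T_k\ge1$. As $k\to\infty$,
\begin{align*}
\sup_{1\le X\le X_k}X^{3/4}|\Psi_k(X,0)-\Psi(X,0)|\to0\quad&\Longleftrightarrow\quad X_k=o(n^{4/3}),\\
\sup_{1\le T\le T_k}T^{1/3}|\Psi_k(0,T)-\Psi(0,T)|\to0\quad&\Longleftrightarrow\quad T_k=o(n^2).
\end{align*}
\label{cor:thresholds}
\end{corollary}
\begin{proof}
Sufficiency follows from \eqref{eq:relative}, since $\cA(X,0)\lesssim X^{-3/4}$ and $\cA(0,T)\lesssim T^{-1/3}$. For necessity, pass to a subsequence along which $X_kn^{-4/3}$, or $T_kn^{-2}$, is bounded away from zero. In the first case apply Proposition~\ref{prop:critical}(iii) with a small $\xi>0$, at points where $\cos\Theta_0(X)=1$. In the second apply Proposition~\ref{prop:critical}(i) with $y=0$ and a small $t>0$.
\end{proof}

\subsection{The global error}
We can now prove the main result.
\begin{theorem}[Convergence on the whole plane with exact rate]
Let $\psi_k$ be the fundamental rogue wave of order $k=2n$ or $k=2n-1$, and let $\Psi$ be the rogue wave of infinite order. Then
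\[
\lim_{k\to\infty}n^{2/3}\sup_{(X,T)\in\mathbb{R}^2}\bigl|n^{-1}\psi_k(n^{-1}X,n^{-2}T)-(-1)^k\Psi(X,T)\bigr|=C_*:=\left(\frac{16}3\right)^{1/3}\max_{u>0}\frac{|\sin u|}{u^{1/3}}.
\]
\label{thm:main}
\end{theorem}
\begin{proof}
Put $e_k:=n^{2/3}|\Psi_k-\Psi|$. By symmetry it suffices to consider $X,T\ge0$. Take any sequence of orders tending to infinity and any corresponding sequence of points. After passing to a subsequence, $Rn^{-2/3}$ and $w$ have limits in $[0,+\infty]$, where we set $w=+\infty$ if $T=0$.

If $Rn^{-2/3}$ tends to $0$ or to $+\infty$, then $e_k\to0$ by \eqref{eq:absolute}. Otherwise $R\asymp n^{2/3}$. If the limit of $w$ is at least $\wc$, then $e_k\to0$ by Proposition~\ref{prop:critical}(ii).

In the remaining case $w\to y\wc$ with $0\le y<1$, and $T/n^2\to t\in(0,\infty)$. Put $u:=(\frac13+\frac12y^2)t$. By (C) and Proposition~\ref{prop:critical}(i),
\[
e_k\to2^{4/3}t^{-1/3}(1-y^2)^{1/2}|\sin u|=\left(\frac{16}3\right)^{1/3}(1-y^2)^{1/2}\left(1+\tfrac32y^2\right)^{1/3}\frac{|\sin u|}{u^{1/3}}.
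\]
Since $(1-y^2)^{1/2}(1+\frac32y^2)^{1/3}\le\ee^{-y^2/2}\ee^{y^2/2}=1$, this limit is at most $C_*$. Hence $\limsup_k\sup_{\mathbb{R}^2}e_k\le C_*$.

Finally, let $u_*$ maximize $u^{-1/3}|\sin u|$. The same formula with $y=0$ shows that $e_k(0,3u_*n^2)\to C_*$, which gives the matching lower bound.
\end{proof}

\end{document}
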